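\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\CC}{C}
\DeclareMathOperator{\ndeg}{ndeg}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{A Constant-Factor Puzzle Behind\\ Superquadratic Separations from Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that decision tree depth $\D$ can be superquadratic in polynomial
degree if and only if there is a single finite partial function $f$ that has
algebraic $0$- and $1$-certificates of degrees $a$ and $b$ and satisfies
$\D(f)>2ab$. Such a function would also give a superquadratic lower bound for
the log-rank conjecture. Ordinary certificates cannot exceed $\D(f)=ab$. We
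reach $\frac54ab$, and exactly $2ab$ if certificates may carry signs. This
gives total Boolean-valued functions over finite alphabets with
$\D\geq(\frac58-o(1))\deg^2$, whereas an unambiguous DNF of width $k$ has
$\D\leq(\frac12+o(1))k^2$. We do not pass the threshold $2ab$, so we obtain no
new exponent.
\end{abstract}

\section{The puzzle}

Balodis \cite{Bal} solved a puzzle of Ben-David, G\"o\"os, Jain, and Kothari
\cite{BGJK} about partial functions, and so obtained total functions with
$\CC(f)\geq\deg(f)^{2-o(1)}$. Pabbaraju \cite{Pab} has since sharpened this to
$\Omega(\deg(f)^2)$. The exponent $2$ is the record even for the larger measure
$\D(f)$, where it goes back to G\"o\"os, Pitassi, and Watson \cite{GPW}. It is
also the record for the log-rank conjecture. In the other direction,
Midrij\=anis \cite{Mid} proved $\D(f)=O(\deg(f)^3)$.

All of these separations bound the degree by the width of an unambiguous DNF,
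and that method cannot go beyond the exponent $2$. The natural question is
whether any method can. We fall short of answering it. What we prove is that it
is equivalent to gaining a factor of more than $2$ in one finite example, and
that part of this factor can be gained.

Our variables range over finite alphabets. The \emph{degree} of
$p:\Sigma^n\to\mathbb{R}$ is the least $d$ such that $p$ is a sum of functions
that each depend on at most $d$ variables. For $|\Sigma|=2$ this is the usual
degree, and we always have $\deg(pq)\leq\deg(p)+\deg(q)$.

Let $a,b$ be positive integers. An \emph{$(a,b)$-pair} consists of two nonempty
sets $\mathcal{G},\mathcal{H}$ of nonzero functions $\Sigma^n\to\{0,1\}$ such
that
\[
\deg(g)\leq a,\qquad \deg(h)\leq b,\qquad gh=0
\qquad\text{for all } g\in\mathcal{G},\ h\in\mathcal{H}.
\]
We think of these functions as algebraic certificates for the partial function
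\[
f(x)=\begin{cases}
0, & \text{if } g(x)\neq0 \text{ for some } g\in\mathcal{G},\\
1, & \text{if } h(x)\neq0 \text{ for some } h\in\mathcal{H},\\
*, & \text{otherwise.}
\end{cases}
\]
Let $\D(f)$ be the least depth of a decision tree that is correct wherever $f$
is defined. The \emph{ratio} of the pair is $\D(f)/(ab)$.

\medskip
\textbf{Puzzle}. Is there a pair with ratio greater than $2$?
\medskip

Indicators of subcubes give ratio at most $1$, which is the classical bound
$\D\leq\CC_0\CC_1$. Unlike the puzzle of \cite{BGJK}, this one asks for a single
example and not for an infinite family.

\section{The threshold}

Our main result is the following.

\begin{thm}\label{thm:threshold}
The following statements are equivalent.
\begin{enumerate}
\item Some pair has ratio greater than $2$.
\item There are pairs with arbitrarily large ratio.
\item There are $\varepsilon>0$ and total functions
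$f_t:\{0,1\}^{n_t}\to\{0,1\}$ with $\D(f_t)\to\infty$ and
$\D(f_t)\geq\deg(f_t)^{2+\varepsilon}$.
\end{enumerate}
\end{thm}

The plan is to make $f$ total at the price of only a factor $2+o(1)$ in the
ratio, and then to compose. Cheat sheets \cite{ABK} would lose logarithmic
factors, which we cannot afford.

Write $[n]=\{1,\dots,n\}$, and write $\mathbf{1}[E]$ for the indicator of $E$.
We assume that no variable is queried twice. For a finite set $Q$, a
\emph{$(d,T)$-gadget for $Q$} is a total function $F:\Gamma^N\to Q$ with two
properties.
\begin{itemize}
\item For every $q\in Q$, the function $\mathbf{1}[F=q]$ has degree at most $d$.
\item An adversary can answer queries so that, as long as fewer than $T$ have
been made, every $q\in Q$ is the value of $F$ on some input consistent with the
answers.
\end{itemize}
Both properties survive if a variable is given a larger alphabet and is read
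through a surjection onto its old one. We may therefore use different alphabets
for different variables and record only the largest.

The first lemma is a many-valued form of the pointer function of \cite{GPW};
see also \cite{ABBLSS}.

\begin{lem}\label{lem:pointer}
For every $s\geq1$ and every nonempty finite $Q$ there is a $(2s-1,s^2)$-gadget
for $Q$ with $s^2$ variables and alphabet size $2+s^s|Q|$.
\end{lem}

\begin{proof}
The input is an $s\times s$ matrix $y$. An entry is $0$, $1$, or a pair $(p,q)$
with $p\in[s]^s$ and $q\in Q$. For each $i,j,p,q$ consider the term that requires
\[
y_{i,j}=(p,q),\qquad y_{i,j'}=1\ \text{ for } j'\neq j,\qquad
y_{i',p_{i'}}=0\ \text{ for } i'\neq i .
\]
It involves $2s-1$ variables. Two distinct terms with the same $i$ prescribe
row $i$ differently. If two terms belong to rows $i\neq i'$, then the first needs
a $0$ in row $i'$ and the second forbids one. So at most one term holds.

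Let $F(y)$ be the $q$ of the term that holds, and a fixed $q_0\in Q$ if none
does. For $q\neq q_0$ the function $\mathbf{1}[F=q]$ is a sum of terms, and
$\mathbf{1}[F=q_0]$ is $1$ minus the sum of these functions. This proves the
degree bound.

The adversary answers $0$ to the last query in each row and $1$ to all other
queries. After fewer than $s^2$ queries, some row $i$ has an unqueried entry, and
all answers in that row are $1$. Every other row has a $0$ or an unqueried
entry. Hence for any $q$ we can complete the input so that a term of row $i$
with value $q$ holds.
\end{proof}

The next lemma is the main step. Each row gets a pointer gadget of its own,
whose degree is negligible. In addition, a regular tournament makes only one of
any two rows pay for their conflict. Orienting conflicts in this way is a
familiar device in constructions for sensitivity; compare \cite{AP}.

\begin{lem}\label{lem:total}
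Fix an $(a,b)$-pair with partial function $f$, and integers $r,u\geq1$. Put
\[
D=\D(f),\qquad s=\bigl\lceil\sqrt{rD}\,\bigr\rceil,\qquad
d=rb+ua+2s-1,\qquad T=(2u+1)rD .
\]
There are constants $N$ and $\kappa$ such that every nonempty finite $Q$ has a
$(d,T)$-gadget with $N$ variables and alphabet size at most $\kappa|Q|$.
\end{lem}

\begin{proof}
A \emph{name} is a tuple
\[
\nu=\bigl(h_1,\dots,h_r;\ (k_1,g_1),\dots,(k_u,g_u);\ q\bigr)
\in\mathcal{H}^r\times([r]\times\mathcal{G})^u\times Q .
\]
The input has $2u+1$ rows, indexed by $\mathbb{Z}_{2u+1}$. Row $i$ consists of
$r$ \emph{blocks} $x^{i,1},\dots,x^{i,r}\in\Sigma^n$ and the input of a
$(2s-1,s^2)$-gadget $P_i$ for the set of names, given by
Lemma~\ref{lem:pointer}. The number of variables does not depend on $Q$, and the
alphabets have size $O(|Q|)$.

For each row $i$ and name $\nu$ define the $\{0,1\}$-valued function
\[
\tau_{i,\nu}=\mathbf{1}[P_i=\nu]\cdot\prod_{k=1}^{r}h_k\bigl(x^{i,k}\bigr)
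\cdot\prod_{j=1}^{u}g_j\bigl(x^{i+j,k_j}\bigr).
\]
Its degree is at most $d$.

Distinct functions $\tau_{i,\nu}$ and $\tau_{i',\nu'}$ have product zero. If
$i=i'$, this holds because $P_i$ takes only one value. Otherwise, after possibly
exchanging the two, $i'=i+j$ for some $j\in[u]$. Then $\tau_{i,\nu}$ applies a
member of $\mathcal{G}$ to the block $x^{i',k_j}$, and $\tau_{i',\nu'}$ applies a
member of $\mathcal{H}$ to the same block.

Let $F$ be the last coordinate of $\nu$ if some $\tau_{i,\nu}$ is nonzero, and a
fixed $q_0\in Q$ otherwise. As in Lemma~\ref{lem:pointer}, every
$\mathbf{1}[F=q]$ has degree at most $d$.

We now describe the adversary. Every query to a restriction of $f$ has an answer
that lowers its decision tree complexity by at most $1$. So there is a strategy
for $f$ that keeps both a $0$-input and a $1$-input possible during the first
$D-1$ queries. The adversary runs this strategy in each block separately. When a
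block receives its $D$-th query, the adversary \emph{commits} it to a complete
input that is consistent with the earlier answers, and answers from that input
thereafter. It picks a $1$-input unless this is the last uncommitted block of the
row, in which case it picks a $0$-input. In each $P_i$ it follows
Lemma~\ref{lem:pointer}.

After fewer than $T$ queries, some row $i$ has received fewer than $rD$ queries.
This row has an uncommitted block, so all its committed blocks are $1$-inputs.
Complete its other blocks to $1$-inputs, and choose $h_k\in\mathcal{H}$ with
$h_k(x^{i,k})\neq0$ for every $k$.

For $j\in[u]$, row $i+j$ has a block $k_j$ that is uncommitted or is committed to
a $0$-input. Complete that block to a $0$-input, and choose $g_j\in\mathcal{G}$
that is nonzero on it.

Together with any $q\in Q$, these choices form a name $\nu$. The gadget $P_i$ has
received fewer than $rD\leq s^2$ queries, so its input can be completed to give
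$P_i=\nu$. Then $\tau_{i,\nu}\neq0$ and $F=q$.
\end{proof}

The last ingredient is the standard composition argument.

\begin{lem}\label{lem:compose}
If $F:\Gamma^N\to Q$ is a $(d,T)$-gadget for $Q$ and $F'$ is a $(d',T')$-gadget
for $\Gamma$, then $F(F',\dots,F')$, on disjoint sets of variables, is a
$(dd',TT')$-gadget for $Q$.
\end{lem}

\begin{proof}
A function of at most $d$ outputs of copies of $F'$ is a linear combination of
products of at most $d$ indicators $\mathbf{1}[F'=\gamma]$. This gives the degree
bound.

The adversary answers the first $T'-1$ queries to each copy by the strategy for
$F'$. At the $T'$-th query it asks the strategy for $F$ for the value of the
corresponding variable, and commits the copy to a consistent input with that
value. After fewer than $TT'$ queries, fewer than $T$ copies are committed, and
every other copy can still take any value. So all of $Q$ remains attainable.
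\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Statement 2 trivially implies statement 1. For the functions in statement 3, the
pairs $(\{1-f_t\},\{f_t\})$ have ratio
$\D(f_t)/\deg(f_t)^2\geq\D(f_t)^{\varepsilon/(2+\varepsilon)}$, which tends to
infinity. So statement 3 implies statement 2.

For an arbitrary pair, apply Lemma~\ref{lem:total} with $r=a\ell$ and $u=b\ell$.
Then $d=2ab\ell+O(\sqrt{\ell})$ and $T=2abD\ell^2+O(\ell)$, so
\begin{equation}\label{eq:half}
\frac{T}{d^2}\longrightarrow\frac12\cdot\frac{\D(f)}{ab}
\qquad\text{as }\ell\to\infty .
\end{equation}
Now assume statement 1, and fix $\ell$ with $T>d^2$. Since $d>1$, we can write
$T=d^{2+2\varepsilon}$ with $\varepsilon>0$.

Start with the gadget for $\{0,1\}$, compose it with the gadget for its own
alphabet, and continue in this way for $t$ levels. By Lemma~\ref{lem:compose}
the result is a $(d^t,T^t)$-gadget for $\{0,1\}$. It has $N^t$ variables and
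alphabet size at most $2\kappa^t$.

Read each symbol from $O(t)$ bits through a surjection, and call the resulting
Boolean function $f_t$. This multiplies the degree by at most $O(t)$. It does not
lower $\D$, because once we fix an encoding of each symbol, a query to a symbol
answers a query to any of its bits. Thus
\begin{equation}\label{eq:params}
n_t=O(tN^t),\qquad \deg(f_t)=O(td^t),\qquad \D(f_t)\geq d^{(2+2\varepsilon)t}.
\end{equation}
Statement 3 follows for all large $t$.
\end{proof}

\section{The partial solution}

Algebraic certificates are strictly stronger than ordinary ones.

\begin{thm}\label{thm:fivefourths}
There is a $(2,2)$-pair with $\D(f)=5$, and so with ratio $\frac54$.
\end{thm}

\begin{proof}
We use the all-equal function of Nisan and Szegedy \cite{NS}. For
$x,y,z\in\{\pm1\}$,
\[
\mathbf{1}[x=y=z]=\frac{1+xy+yz+zx}{4}
\]
has degree $2$. Take five variables $c,x_{1,1},x_{1,2},x_{2,1},x_{2,2}\in\{\pm1\}$
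and let
\[
\mathcal{G}=\bigl\{\mathbf{1}[x_{i,1}=x_{i,2}=c]: i\in[2]\bigr\},\qquad
\mathcal{H}=\bigl\{\mathbf{1}[x_{1,j}=x_{2,k}=-c]: j,k\in[2]\bigr\}.
\]
A member of $\mathcal{G}$ says that a row is constantly $c$, and a member of
$\mathcal{H}$ exhibits $-c$ in both rows. So this is a $(2,2)$-pair.

The adversary answers $+1$ to $c$ and to the first query in each row. It answers
$-1$ to the query that first completes a row, and $+1$ to the query that
completes the other row.

After four queries one row holds both signs, and therefore contains $-c$ whatever
$c$ is. Hence $f=0$ if the other row is constantly $c$, and $f=1$ otherwise.
Among $c$ and the two entries of that other row, two variables have been answered
$+1$ and the third is unqueried. So both values are still possible, and
$\D(f)=5$.
\end{proof}

The threshold itself is attained if we relax the puzzle. In a \emph{signed pair}
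the certificates take values in $\{-1,0,1\}$, and all other definitions stay the
same. For $x,y\in\{\pm1\}$ take
\begin{equation}\label{eq:signed}
g=\frac{x+y}{2},\qquad h=\frac{x-y}{2}.
\end{equation}
These are the amplitudes in Deutsch's algorithm. They form a signed $(1,1)$-pair
whose function is the parity of two bits, so its ratio is $2$.

The next claim shows where a full solution cannot be found. Its proof is the
maximal monomial argument of Nisan and Smolensky, in the form used by de Wolf
\cite{dW}.

\begin{claim}\label{claim:barrier}
Consider an $(a,b)$-pair, possibly signed. Suppose that every $1$-input extends a
partial input of size at most $k$ that makes all $g\in\mathcal{G}$ identically
zero. Then $\D(f)\leq ak$.
\end{claim}

\begin{proof}
Fix a symbol $\sigma_0$. The products of indicators $\mathbf{1}[x_i=\sigma]$ with
$\sigma\neq\sigma_0$, taken over distinct variables, form a basis of the space of
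functions. A function of degree at most $a$ uses only products of at most $a$
factors.

Repeat the following $k$ times. If the answers so far make all of $\mathcal{G}$
identically zero, do nothing. Otherwise take a $g$ whose restriction is nonzero.
In its expansion, choose a product whose set $M$ of variables is maximal under
inclusion, and query $M$. At the end, output $1$ if all of $\mathcal{G}$ has
become identically zero, and $0$ otherwise.

This is clearly correct on $0$-inputs. Take a $1$-input and its partial input
$\rho$. By maximality, the coefficient of the chosen product is unchanged by any
assignment to variables outside $M$. Since $\rho$ makes $g$ zero, $M$ must
contain an unqueried variable of $\rho$. So within $k$ rounds all of
$\mathcal{G}$ becomes zero.
\end{proof}

For example, suppose that each $h\in\mathcal{H}$ is a parity character times the
indicator of an affine subspace of $\mathbb{F}_2^n$. The Fourier support of $h$
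is a coset of the space $V$ of linear forms that are constant on the subspace. A
variable that occurs in some form of $V$ occurs in exactly half of this coset, so
there are at most $2\deg(h)$ such variables. Fixing them certifies $h\neq0$, and
Claim~\ref{claim:barrier} bounds the ratio by $2$.

Both examples above are of this kind, and \eqref{eq:signed} shows that the bound
is attained. By symmetry, a solution of the puzzle needs non-affine certificates
on both sides.

\section{The implications}

The first two corollaries are unconditional. In both, the functions are defined
over finite alphabets that grow with $d$, and $o(1)$ refers to $d\to\infty$.

\begin{cor}
For infinitely many $d$ there is a total $\{0,1\}$-valued function $F$ with
$\deg(F)\leq d$ and $\D(F)\geq\bigl(\frac58-o(1)\bigr)d^2$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:total} and \eqref{eq:half} to the pair of
Theorem~\ref{thm:fivefourths}.
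\end{proof}

For comparison, an unambiguous DNF of width $k$, over any alphabet, has
$\D\leq k(k+1)/2$. To see this, query all remaining variables of a term that is
still satisfiable. Every other such term conflicts with it on one of these
variables, so the largest remaining width drops by at least $1$. For the one-bit
pair $(\{1-x\},\{x\})$ we have $a=b=D=1$, and \eqref{eq:half} gives this same
constant $\frac12$.

\begin{cor}
For infinitely many $d$ there is a total $\{-1,0,1\}$-valued function $p$ with
$\deg(p)\leq d$ and $\D(p)\geq(1-o(1))d^2$.
\end{cor}

\begin{proof}
Run the proof of Lemma~\ref{lem:total} on the signed pair \eqref{eq:signed} with
$Q=\{-1,0,1\}$. Put $p=\sum_{i,\nu}q(\nu)\,\tau_{i,\nu}$, where $q(\nu)$ is the
last coordinate of $\nu$. The functions $\tau_{i,\nu}$ now take values in
$\{-1,0,1\}$, and their supports are still disjoint. After fewer than $T$ queries
the adversary can make some $\tau_{i,\nu}$ equal to $\pm1$, with a sign that does
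not depend on the freely chosen $q(\nu)$. So $\D(p)\geq T$, and \eqref{eq:half}
applies.
\end{proof}

This $p$ cannot be used in Lemma~\ref{lem:compose} at the same cost, because the
indicators of its values involve $p^2$.

The remaining two corollaries describe the two possible answers to the puzzle.

\begin{cor}
If the puzzle has a solution, then there are $\varepsilon>0$ and Boolean matrices
$M$ of unbounded rank whose deterministic communication complexity is
$\Omega\bigl(\log^{2+\varepsilon}\rank(M)\bigr)$. Also, de Wolf's conjecture
\cite{dW} that $\D(f)=O(\ndeg(f)\ndeg(1-f))$ is then false.
\end{cor}

\begin{proof}
We use the lifting theorem of \cite{RM,GPW}. For $f:\{0,1\}^n\to\{0,1\}$ and a
suitable $m=n^{O(1)}$, it states that $f$ composed with the index gadget
$[m]\times\{0,1\}^m\to\{0,1\}$ has deterministic communication complexity
$\Theta(\D(f)\log n)$. Expanding $f$ into monomials shows that the composed matrix
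has rank at most $(nm+1)^{\deg(f)}$.

For the functions in \eqref{eq:params}, the logarithm of the rank is therefore
$O(t^2d^t)$, while the communication complexity is
$\Omega(d^{(2+2\varepsilon)t})$. The second statement follows from
Theorem~\ref{thm:threshold}, since the nondeterministic degree $\ndeg$ is at most
the degree.
\end{proof}

\begin{cor}
If the puzzle has no solution, then $\D(f)\leq\deg(f)^2$ for every total
$f:\{0,1\}^n\to\{0,1\}$. In that case the exponent $2$ in the separation between
$\CC$ and $\deg$ of \cite{Bal} is optimal.
\end{cor}

\begin{proof}
A counterexample $f$ has degree at least $2$, and it is a
$(\deg(f),\D(f))$-gadget for its own alphabet $\{0,1\}$. Composing it with itself
by Lemma~\ref{lem:compose} gives statement 3 of Theorem~\ref{thm:threshold}, and
hence a solution of the puzzle. The last sentence follows from $\CC\leq\D$.
\end{proof}

\begin{thebibliography}{99}

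\bibitem{ABK} S.~Aaronson, S.~Ben-David, and R.~Kothari. Separations in query
complexity using cheat sheets. In \emph{STOC}, 2016.

\bibitem{ABBLSS} A.~Ambainis, K.~Balodis, A.~Belovs, T.~Lee, M.~Santha, and
J.~Smotrovs. Separations in query complexity based on pointer functions.
\emph{Journal of the ACM}, 64(5), 2017.

\bibitem{AP} A.~Ambainis and K.~Pr\=usis. A tight lower bound on certificate
complexity in terms of block sensitivity and sensitivity. ECCC TR14-027, 2014.

\bibitem{Bal} K.~Balodis. Several separations based on a partial Boolean
function. arXiv preprint, 2021.

\bibitem{BGJK} S.~Ben-David, M.~G\"o\"os, S.~Jain, and R.~Kothari. Unambiguous
DNFs from Hex. arXiv preprint, 2021.

\bibitem{GPW} M.~G\"o\"os, T.~Pitassi, and T.~Watson. Deterministic communication
vs.\ partition number. \emph{SIAM Journal on Computing}, 47(6), 2018.

\bibitem{Mid} G.~Midrij\=anis. Exact quantum query complexity for total Boolean
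functions. arXiv:quant-ph/0403168, 2004.

\bibitem{NS} N.~Nisan and M.~Szegedy. On the degree of Boolean functions as real
polynomials. \emph{Computational Complexity}, 4, 1994.

\bibitem{Pab} C.~Pabbaraju. Optimal unambiguous DNFs and Alon--Saks--Seymour.
arXiv:2608.02533, 2026.

\bibitem{RM} R.~Raz and P.~McKenzie. Separation of the monotone NC hierarchy.
\emph{Combinatorica}, 19(3), 1999.

\bibitem{dW} R.~de Wolf. Nondeterministic quantum query and communication
complexities. \emph{SIAM Journal on Computing}, 32(3), 2003.

\end{thebibliography}

\end{document}
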